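\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Elementary proofs on generalized Picard-Vessiot closure and differential Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{{\mathcal U}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\begin{document}
\maketitle

\begin{abstract}
Chatzidakis and Pillay showed that, with several commuting derivations, algebraic closedness together with closure under generalized Picard-Vessiot extensions does not force the cohomology of linear differential algebraic groups to be trivial. They also found a closure condition which does, and a counterexample for difference fields. We give short proofs of the three results. The counterexamples are obtained by counting degrees, without orthogonality. The positive result is obtained by induction on the Zariski closure, without the structure theory of differential algebraic groups.

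Nous donnons des preuves courtes de trois r\'esultats de Chatzidakis et Pillay sur la cl\^oture de Picard-Vessiot et la cohomologie galoisienne. Les deux contre-exemples reposent sur un calcul de degr\'es, et le r\'esultat positif sur une r\'ecurrence portant sur l'adh\'erence de Zariski.
\end{abstract}

\section{Introduction}
Let $K$ be a field of characteristic $0$ with commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$. For $m=1$, a theorem of Pillay \cite{Pi} gives the equivalence of:\\
(i) $K$ is algebraically closed and Picard-Vessiot closed.\\
(ii) $H^1_\Delta(K,G)=\{1\}$ for all linear differential algebraic groups $G$ over $K$.\\[0.05in]
Chatzidakis and Pillay \cite{CP} examined the case $m>1$. Their Proposition 4.4 and the paragraph after it show that (i) no longer implies (ii), even if one closes under generalized Picard-Vessiot ($PV$) extensions and saturates all fields of constants. Their Proposition 4.5 shows that an algebraically closed $K$ satisfies (ii) as soon as the $K$-definable cosets of linear groups of $U$-rank $<\omega^m$ have $K$-points. Their Proposition 5.6 is a counterexample for difference fields. These statements are reproved in full below, as Propositions 4.1, 4.2 and 5.2.

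The differential counterexample is a coset of the solution group of the heat equation. Its treatment in \cite{CP} depends on S\"uer's theorems \cite{Su} about the rank of this group and its orthogonality to definable fields. We keep the example and replace those theorems by one observation. A generalized $PV$ extension is differentially algebraic with respect to a single derivation $D$, whereas on the derivatives of a solution of the heat equation every $D$ raises the leading term. The two cannot interact, by a count of transcendence degrees which is the same for all $m\geq2$.

The proof of the positive result in \cite{CP} goes through \cite{Pi}, and so through the Berline-Lascar decomposition and Cassidy's classification of semisimple differential algebraic groups \cite{Ca}. Minchenko and Ovchinnikov \cite{MO} later proved a sharper criterion, using \cite{Ca}, the Jordan-H\"older theorem of Cassidy and Singer \cite{CS}, and Minchenko's theorem on central extensions \cite{Mi}. We decompose only the Zariski closure of $G$, as is done for solvable groups in \cite{Pi} and for commutative groups in \cite{MO}. What remains is one lemma on jets, which handles the additive, multiplicative and simple groups together.

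Section 2 lists the standard facts we quote. Section 3 contains the lemmas, and Section 4 the two differential results. Section 5 treats difference fields, in any characteristic.

\section{Preliminaries}
Until Section 5, $\U$ is a saturated differentially closed field of characteristic $0$ with $m$ commuting derivations, and $K,L$ are small differential subfields. We write $K\langle a\rangle$ for the differential field generated by $a$ over $K$, and $K\Delta$ for the set of derivations $\sum a_i\delta_i$ with $a_i\in K$. Algebraic groups are identified with their $\U$-points.

Let $\Theta$ be the monoid of monomials in $\Delta$, ordered first by total degree ($\ord$) and then lexicographically. This order has type $\omega$ and is compatible with multiplication. An element $a$ is \emph{$\Delta$-transcendental} over $K$ if the $\theta a$, $\theta\in\Theta$, are algebraically independent over $K$, and \emph{$\Delta$-algebraic} otherwise. The $\Delta$-algebraic elements form a differential field (\cite{DAAG}, II.8). Differentiating a minimal polynomial gives the following, for any derivation $D$ and any subfield $F$ of $\U$:
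\begin{equation}\label{der}
\text{if $x$ is algebraic over $F$, then } Dx\in F(DF,x).
\end{equation}

\begin{Fact}\label{mt}
\begin{enumerate}
\item (\cite{McG}) The theory of $\U$ is $\omega$-stable and eliminates quantifiers and imaginaries. The definable closure of $K,a$ is $K\langle a\rangle$. Independence is algebraic independence of the generated differential fields, and types over an algebraically closed $K$ are stationary. The differential closure $K^{\rm diff}$ embeds over $K$ in every differentially closed field containing $K$.
\item (\cite{McG}) A finite tuple of elements $\Delta$-algebraic over $K$ has $U$-rank $<\omega^m$ over $K$.
\item (Sit; \cite{DAG}, 0.8.13) A proper $K$-definable subfield of $\U$ is the common kernel of some nonzero elements of $K\Delta$.
\end{enumerate}
\end{Fact}

A \emph{linear differential algebraic group} over $K$ is a $K$-definable subgroup $G$ of some $GL_n(\U)$. Being constructible, it is Kolchin closed. Its $U$-rank is that of a generic element. A $PHS$ for $G$ over $K$ is a nonempty $K$-definable set with a $K$-definable regular action of $G$, which we write on the right. The statement $H^1_\Delta(K,G)=\{1\}$ means that each such $PHS$ has a $K$-point. The Zariski closure of a $K$-definable set is invariant under $Aut(\U/K)$, and is therefore a variety over $K$.

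\begin{Fact}\label{ag} (\cite{Hu}) Let $H$ be a linear algebraic group over an algebraically closed field $K$ of characteristic $0$.
\begin{enumerate}
\item The quotient of $H$ by a normal algebraic $K$-subgroup is a linear algebraic group over $K$.
\item Suppose $H$ is connected and nontrivial, with no proper normal algebraic $K$-subgroup of positive dimension. Then $H$ is one-dimensional or almost simple. In both cases its Lie algebra has no proper nonzero ideal, over any extension of $K$.
\end{enumerate}
\end{Fact}

\section{Generalized Picard-Vessiot extensions, cosets and jets}
We begin with the closure notions of \cite{CP}.

\begin{Definition}\label{def} Below, $C$ is a proper $K$-definable subfield of $\U$.
\begin{enumerate}
\item An extension $L=K\langle b\rangle$, with $b$ a finite tuple, is \emph{$C$-strongly normal} if $L\cap K\langle C\rangle=K$ and $\tau(L)\subseteq L\langle C\rangle$ for all $\tau\in Aut(\U/K)$. The \emph{generalized $PV$ extensions} are those whose Galois group embeds $K$-definably in some $GL_n(C)$.
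\item $K$ is \emph{very strongly closed under generalized $PV$ extensions} if:\\
(a) whenever $D_1,\ldots,D_r\in K\Delta$ are nonzero, $r\geq1$, and $A_1,\ldots,A_r$ are $n\times n$ matrices over $K$, the system $D_iZ=A_iZ$ $(1\leq i\leq r)$ has a solution in $GL_n(K)$ if it has one in $GL_n(\U)$;\\
(b) $C(K)=C(K^{\rm diff})$ for every $C$.
\end{enumerate}
\end{Definition}

In the situation of Definition \ref{def}.1, $tp(b/K)$ is isolated (\cite{LP}, Lemma 2.2). This is all we need from Galois theory, and it is used only in the last paragraph of the proof of Proposition \ref{neg}.

For a tuple $z$, we write $Dz\in K(z)$ if each coordinate of $Dz$ lies in $K(z)$.

\begin{Lemma}\label{stable}
Let $D\in K\Delta$, and let $z$ be a finite tuple with $Dz\in K(z)$. Then each of the fields $E_r=K(\theta z:\ord\theta\leq r)$ is stable under $D$.
\end{Lemma}
\begin{proof}
This is clear for $r=0$. Write $D=\sum a_j\delta_j$. If $E_r$ is stable and $x\in E_r$, then $D\delta_ix=\delta_iDx-\sum_j\delta_i(a_j)\delta_jx\in E_{r+1}$.
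\end{proof}

Suppose $m\geq2$. Put $Q=\delta_1-\delta_2^2$, and let $\Theta'$ be the set of monomials in $\delta_2,\ldots,\delta_m$. Call $u$ \emph{free} over $K$ if the $\theta u$, $\theta\in\Theta'$, are algebraically independent over $K$. The next lemma is modelled on the classical fact that differential independence survives a differentially algebraic extension (\cite{DAAG}, Chapter II).

\begin{Lemma}\label{free}
Suppose that $Qu\in K$ and $u$ is free over $K$. Let $0\neq D\in K\Delta$, and let $z$ be a finite tuple with $Dz\in K(z)$. Then $u$ is free over $K\langle z\rangle$.
\end{Lemma}
\begin{proof}
Here $\theta,\eta$ range over $\Theta'$. Write $D=\sum a_i\delta_i$. Since $\delta_1u-\delta_2^2u\in K$,
$$D\theta u\in(a_1\delta_2^2+a_2\delta_2+\cdots+a_m\delta_m)\theta u+K.$$
The monomials $\delta_2^2,\delta_2,\ldots,\delta_m$ are distinct, so the operator in brackets is nonzero. Let $\lambda>1$ be its largest monomial and $c\neq0$ the coefficient of $\lambda$. Then
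\begin{equation}\label{lead}
D\theta u\in c\,\lambda\theta u+K(\eta u:\eta<\lambda\theta)\qquad\text{for all }\theta.
\end{equation}

By Lemma \ref{stable}, $K\langle z\rangle$ is an increasing union of $D$-stable fields $E$ finitely generated over $K$. It suffices to show that $u$ is free over each $E$. Call $\theta$ \emph{dependent} if $\theta u$ is algebraic over $E(\eta u:\eta<\theta)$.

There are only finitely many dependent $\theta$. Indeed, if a finite initial segment $S$ of $\Theta'$ contains $k$ of them, then freeness over $K$ gives
$$|S|\leq\trdeg\bigl(E(\theta u:\theta\in S)/K\bigr)=\trdeg(E/K)+|S|-k.$$
On the other hand, let $\theta$ be dependent. By (\ref{der}), and (\ref{lead}) for the $\eta<\theta$, we have $D\theta u\in E(\eta u:\eta<\lambda\theta)$. By (\ref{lead}) for $\theta$, it follows that $\lambda\theta$ is dependent. So there is no largest dependent $\theta$, and hence none at all.
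\end{proof}

The two remaining lemmas, valid for any $m\geq1$, are for the positive result. The first follows from Kolchin's comparison of constrained and algebraic cohomology (\cite{DAG}, VII, Theorem 4). We include the usual specialization argument.

\begin{Lemma}\label{coset}
Let $K$ be algebraically closed, and $G\leq GL_n(\U)$ be $K$-definable. Any $PHS$ $X$ for $G$ over $K$ is in $K$-definable bijection with a $K$-definable coset of $G$ in $GL_n(\U)$.
\end{Lemma}
\begin{proof}
Define $h:X\times X\to G$ by $x\cdot h(x,y)=y$, so that $h(x,y)h(y,z)=h(x,z)$. Take $a,b\in X$ independent over $K$. The entries of $h(a,b)$ lie in $K\langle b\rangle(\bar a)$ for some finite tuple $\bar a$ of derivatives of $a$. Let $W$ be the irreducible $K$-variety with generic point $\bar a$. Then $h(a,b)=R(\bar a)$ for a rational map $R$ from $W$ to $GL_n$, defined over $K\langle b\rangle$.

Let $\tau\in Aut(\U/K)$, and let $a'$ realize $tp(a/K)$ independently from $b,\tau b$. By stationarity, $(a',b)$ and $(a',\tau b)$ both realize $tp(a,b/K)$. Hence
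$$R^\tau(\bar a')=h(a',\tau b)=h(a',b)h(b,\tau b)=R(\bar a')h(b,\tau b).$$
As $\bar a'$ is generic in $W$ over $K\langle b,\tau b\rangle$, we get $R^\tau=R\cdot h(b,\tau b)$.

Since $W(K)$ is Zariski dense, there is $w\in W(K)$ in the domain of $R$. Put $\alpha=R(w)$. Then $\tau\alpha=\alpha h(b,\tau b)$ for every $\tau$. So the definable bijection $x\mapsto\alpha h(b,x)$ from $X$ to $\alpha G$ commutes with $Aut(\U/K)$, and is $K$-definable.
\end{proof}

For simple $H$, the second lemma is a weak form of a theorem of Cassidy \cite{Ca}, which we do not use. The method of combining jets with the irreducibility of the adjoint representation is also known: see Buium \cite{Bu}, and the appendix of \cite{DHW} for difference groups. Adding one derivative at a time makes it short for any $m$.

\begin{Lemma}\label{jets}
Let $H\leq GL_n(\U)$ be an algebraic group over $K$ whose Lie algebra $\h$ has no proper nonzero ideal. Let $G$ be a proper, Zariski dense, $K$-definable subgroup of $H$. Then the entries of every $g\in G$ are $\Delta$-algebraic over $K$.
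\end{Lemma}
\begin{proof}
For $\eta=\delta_1^{e_1}\cdots\delta_m^{e_m}$ write $t^\eta=t_1^{e_1}\cdots t_m^{e_m}$ and $\eta!=e_1!\cdots e_m!$. For $\theta\in\Theta$, let $R_\theta$ be the finite-dimensional algebra $\U[t_1,\ldots,t_m]/(t^\eta:\eta>\theta)$. By the Leibniz rule,
$$j_\theta(g)=\sum_{\eta\leq\theta}\eta(g)\,t^\eta/\eta!$$
is a homomorphism from $GL_n(\U)$ to the algebraic group $GL_n(R_\theta)$. Let $G_\theta\leq H_\theta$ be the Zariski closures of $j_\theta(G)$ and $j_\theta(H)$. They are algebraic groups over $K$. For $\eta<\theta$, the truncations $G_\theta\to G_\eta$ and $H_\theta\to H_\eta$ are dominant homomorphisms, hence onto.

We have $G_1=H_1=H$ by density. Since $G$ is Kolchin closed and proper in $H$, there is a least $\theta>1$ with $G_\theta\neq H_\theta$. Let $\theta^-$ be its predecessor. The kernel of $GL_n(R_\theta)\to GL_n(R_{\theta^-})$ is the vector group $\{1+vt^\theta:v\in M_n(\U)\}$. In characteristic $0$, its intersections with $G_\theta$ and $H_\theta$ correspond to linear subspaces $V\subseteq V'$ of $M_n(\U)$. As $G_{\theta^-}=H_{\theta^-}$ and $G_\theta\neq H_\theta$, we have $V\neq V'$.

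\vspace{2mm}\noindent
{\em Claim.} $V=0$.\\
{\em Proof.} Let $f$ be a polynomial vanishing on $H$. By the chain rule,
$$\theta(f(x))=df_x(\theta x)+p\bigl((\eta x)_{\eta<\theta}\bigr)$$
for some polynomial $p$. The right side, as a polynomial in the coordinates of $j_\theta(x)$, vanishes on $H_\theta$. Comparing its values at $1$ and at $1+vt^\theta$ gives $df_1(v)=0$ for $v\in V'$. Thus $V\subsetneq V'\subseteq\h$.

Conjugation by an element with constant term $x$ takes $1+vt^\theta$ to $1+xvx^{-1}t^\theta$. Since $G_\theta\to G_1=H$ is onto, $V$ is stable under the adjoint action of $H$. So $V$ is a proper ideal of $\h$, and the claim follows.

\vspace{2mm}
Thus $G_\theta\to G_{\theta^-}$ is injective, and for $g\in G$ the entries of $\theta g$ are algebraic over $K(\eta g:\eta<\theta)$. By (\ref{der}) the same holds with $\theta$ replaced by any of its multiples. Only $O(k^{m-1})$ monomials of order at most $k$ are not multiples of $\theta$. Hence $K(\eta g:\ord\eta\leq k)$ has transcendence degree $O(k^{m-1})$ over $K$. A $\Delta$-transcendental entry of $g$ would by itself contribute $\binom{k+m}{m}$, so there is none.
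\end{proof}

\section{Main results}
We give the counterexample first.

\begin{Proposition}\label{neg}
Let $m\geq2$, and let $G$ be the subgroup of $(\U,+)$ defined by $\delta_1y=\delta_2^2y$. There is a countable differential field $K$ which is algebraically closed and very strongly closed under generalized $PV$ extensions, with $H^1_\Delta(K,G)\neq\{1\}$. Moreover $K$ has no proper $C$-strongly normal extension for any proper $K$-definable subfield $C$. In particular it has no proper generalized $PV$ extension.
\end{Proposition}
\begin{proof}
Take $u_0$ $\Delta$-transcendental over $\mathbb Q$. Put $d=Qu_0$, which is again $\Delta$-transcendental, and $X=\{u\in\U:Qu=d\}=u_0+G$.

\vspace{2mm}\noindent
{\em Claim.} Every $u\in X$ is free over $\mathbb Q\langle d\rangle$.\\
{\em Proof.} Since $d\in\mathbb Q\langle u\rangle$, the element $u$ is $\Delta$-transcendental. No nonzero multiple of $Q$ in the polynomial ring $\mathbb Q[\Delta]$ lies in $\mathbb Q[\delta_2,\ldots,\delta_m]$. So the $\theta d=\theta Qu$ $(\theta\in\Theta)$ and the $\eta u$ $(\eta\in\Theta')$ are linearly independent linear forms in the derivatives of $u$. They are therefore algebraically independent over $\mathbb Q$.

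\vspace{2mm}
Let $M$ be a countable elementary substructure of $\U$ containing $d$. By the Claim and Zorn's lemma, there is a maximal differential subfield $K$ of $M$ which contains $d$ and over which every $u\in X$ is free. In particular $X(K)=\emptyset$, so $H^1_\Delta(K,G)\neq\{1\}$. By Lemma \ref{free} and maximality,
\begin{itemize}
\item[$(*)$] if $z$ is a finite tuple from $M$ and $Dz\in K(z)$ for some nonzero $D\in K\Delta$, then $z$ is a tuple from $K$.
\end{itemize}
All the closure properties follow from $(*)$. If $z$ is algebraic over $K$, then $z\in M$ and $\delta_1z\in K(z)$, so $z\in K$. A system as in Definition \ref{def}.2(a) which is solvable in $GL_n(\U)$ has a solution $Z\in GL_n(M)$. Since $D_1Z\in K(Z)$, we get $Z\in GL_n(K)$. A proper $K$-definable subfield $C$ is killed by some nonzero $D\in K\Delta$, by Fact \ref{mt}.3, so $C(M)\subseteq K$. As $K^{\rm diff}$ embeds in $M$ over $K$, we get $C(K^{\rm diff})=C(K)$.

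Finally, with the same $C$ and $D$, let $L=K\langle b\rangle$ be $C$-strongly normal. Let $b'$ realize $tp(b/K)$ independently from $b$. Then $b'$ lies in $L\langle c\rangle$ for a finite tuple $c$ with $Dc=0$. By Lemma \ref{stable}, the field generated by $b',Db',D^2b',\ldots$ has finite transcendence degree over $L$, and so over $K$ by independence. By (\ref{der}), $z=(b',\ldots,D^kb')$ satisfies $Dz\in K(z)$ for large $k$. Since $tp(b/K)$ is isolated, it is realized in $M$, and by $(*)$ the realization is in $K$. Hence $L=K$.
\end{proof}

We turn to the positive result. In \cite{CP}, the condition on cosets below is called strong closure under generalized strongly normal extensions of linear type.

\begin{Proposition}\label{pos}
For a differential field $K$, the following are equivalent.\\
(i) $K$ is algebraically closed, and for all $n$ and all $K$-definable $G\leq GL_n(\U)$ of $U$-rank $<\omega^m$, each $K$-definable coset of $G$ in $GL_n(\U)$ has a $K$-point.\\
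(ii) $H^1_\Delta(K,G)=\{1\}$ for all linear differential algebraic groups $G$ over $K$.
\end{Proposition}
\begin{proof}
(ii) implies (i). A $K$-definable coset is a $PHS$, so it has a $K$-point. Let $K(a)/K$ be a finite Galois extension with group $\Gamma$, viewed as a group of permutation matrices. For $\gamma\in\Gamma$ write $\gamma(a)=p_\gamma(a)$ with $p_\gamma\in K[x]$. The rule $x\cdot\gamma=p_\gamma(x)$ makes the set of conjugates of $a$ a $PHS$ for $\Gamma$ over $K$. It has a $K$-point, so $a\in K$.

\vspace{2mm}\noindent
(i) implies (ii). Suppose not. By Lemma \ref{coset}, there are a linear algebraic group $H$ over $K$, a $K$-definable subgroup $G\leq H$, and a $K$-definable left coset $Y\subseteq H$ of $G$ with no $K$-point. Choose these with $\dim H$ least, and then with the number of components of $H$ least. We have:
\begin{itemize}
\item[$(\dagger)$] if $N$ is a proper algebraic $K$-subgroup of $H$ and $a\in H(K)$, then $Y\cap aN=\emptyset$.
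\end{itemize}
Otherwise $a^{-1}Y\cap N$ would be a $K$-definable coset of $G\cap N$ in $N$ with no $K$-point, contrary to minimality. We apply $(\dagger)$ three times, using that nonempty varieties over $K$ have $K$-points.

First, each component of $H$ has the form $aH^0$ with $a\in H(K)$, and $Y$ meets one of them. So $H$ is connected.

Second, the Zariski closure of $Y$ is a coset of the Zariski closure $\overline G$ of $G$, and is defined over $K$. It is therefore $a\overline G$ with $a\in H(K)$. So $\overline G=H$.

Third, suppose $N$ is a proper normal algebraic $K$-subgroup of $H$ of positive dimension. By minimality the image of $Y$ in $H/N$ has a $K$-point. This point is $aN$ for some $a\in H(K)$, and $Y$ meets $aN$. So there is no such $N$.

Also $G\neq H$, since $1\notin Y$. By Fact \ref{ag}.2, Lemma \ref{jets} now applies to $G$ and $H$. So $U(G)<\omega^m$ by Fact \ref{mt}.2, and (i) gives a $K$-point of $Y$, a contradiction.
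\end{proof}

\begin{Remark}
The proof shows that the coset condition in (i) need only be checked for proper Zariski dense subgroups of one-dimensional and of almost simple groups. The criterion of \cite{MO} goes further, replacing it by the solvability of explicit linear systems. That refinement is not reproved here.
\end{Remark}

\section{The difference case}
Now $(\U,\sigma)$ is a saturated model of $ACFA$ \cite{CH}, of any characteristic, with prime field $k$. Difference subfields $K$ satisfy $\sigma(K)=K$. As in \cite{CP}, $K$ is \emph{strongly $PV$-closed} if for each $n$ and each $A\in GL_n(K)$ the equation $\sigma(Z)=AZ$ has a solution in $GL_n(K)$.

We use the equation $\sigma(x)=ax^2$ of \cite{CP}, where it is studied through limit degrees and orthogonality. The following lemma extracts the degree argument that is needed. (For a general criterion for triviality of difference torsors in characteristic $0$, see \cite{BW}.)

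\begin{Lemma}\label{diff}
Let $K\subseteq L$ be difference fields, with $L$ finitely generated over $K$ as a field. Suppose $\sigma(b)=ab^2$ with $a\in K^*$. If $b$ is transcendental over $K$, then it is transcendental over $L$.
\end{Lemma}
\begin{proof}
Otherwise $N=L(b)$ is finite over $L$. We have $\sigma(N)\subseteq N$ and $[\sigma(N):L]=[\sigma(N):\sigma(L)]=[N:L]$, so $\sigma(N)=N$. Hence $N$ contains every $\sigma^{-n}(b)$. But $\sigma^n(K(b))=K(b^{2^n})$, so $K(\sigma^{-n}(b))$ has degree $2^n$ over $K(b)$. This is impossible, because the algebraic closure of $K(b)$ in the finitely generated extension $N$ has finite degree.
\end{proof}

\begin{Proposition}
Let $G=\{x\in\U^*:\sigma(x)=x^2\}$. There are an algebraically closed, strongly $PV$-closed difference subfield $K$ of $\U$ and a difference algebraic $PHS$ $X$ for $G$ over $K$ with $X(K)=\emptyset$.
\end{Proposition}
\begin{proof}
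Choose $a$ with the $a_i=\sigma^i(a)$, $i\in\mathbb Z$, algebraically independent over $k$. Put $K_0=k(a_i:i\in\mathbb Z)$ and $X=\{x\in\U^*:\sigma(x)=ax^2\}$. By existential closedness $X$ is nonempty, so it is a coset of $G$.

Every $b\in X$ is transcendental over $K_0$. To see this, note that $b$ is interalgebraic with $\sigma^n(b)$ over $k(a_0,\ldots,a_{n-1})$, and with $\sigma^{-n}(b)$ over $k(a_{-n},\ldots,a_{-1})$. If $b$ were algebraic over $K_0$, then taking $n$ large would make it algebraic over both $k(a_i:i\geq0)$ and $k(a_i:i<0)$, hence over $k$. So would be $a=\sigma(b)/b^2$, a contradiction.

Let $M$ be a countable elementary substructure of $\U$ containing $K_0$. Let $K\supseteq K_0$ be maximal among the difference subfields of $M$ over which every $b\in X$ is transcendental. Then $X(K)=\emptyset$, and $K$ is algebraically closed by maximality. Given $A\in GL_n(K)$, existential closedness gives $Z\in GL_n(M)$ with $\sigma(Z)=AZ$. The field $L=K(Z)$ satisfies $\sigma(L)=K(AZ)=L$. By Lemma \ref{diff} and maximality, $L=K$.
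\end{proof}

\end{document}
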